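\documentclass[a4paper,11pt,leqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pat}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\hyp}[1]{\textup{(H$_{\textup{#1}}$)}}

\title{A short proof of the global behaviour of bistable solutions\\
for gradient systems on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper considers the systems $u_t=-\nabla V(u)+u_{xx}$ on the real line,
with $u$ vector valued and $V$ coercive. Risler proved that, for a generic
potential, a solution which is close to stable equilibria at both ends of space
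converges uniformly to a superposition of travelling fronts and of stationary
profiles. A short and self-contained proof of this theorem is given, under the
same hypotheses. Its main ingredient is a Liouville theorem: a bounded entire
solution which stays near a stable equilibrium ahead of a curve
$x=ct+o(|t|)$, with $c>0$, is a wave travelling at the speed $c$. Applied at
speeds for which no front exists, it forces the edge of an invasion to have a
well-defined speed. Applied at that speed, it gives the convergence to a front.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the large time behaviour of the solutions of
\begin{equation}\label{syst}
u_t=-\nabla V(u)+u_{xx},
\end{equation}
where $x$ ranges over $\R$, the unknown $u(x,t)$ belongs to $\R^d$, and the
potential $V:\R^d\to\R$ is of class $C^2$ and coercive. For $d\ge2$ there is
in general no comparison principle between solutions. There is, however, one
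formal Lyapunov function for each speed $c$:
\begin{equation}\label{formal}
\frac{d}{dt}\int_\R e^{c(x-ct)}\Bigl(\frac12|u_x|^2+V(u)\Bigr)dx
=-\int_\R e^{c(x-ct)}\,|u_t+cu_x|^2\,dx .
\end{equation}
The right-hand side vanishes exactly for the waves travelling at the speed $c$.

In the scalar case, convergence to a bistable front, or to a stack of such
fronts, goes back to Fife and McLeod \cite{FM77,FM81}. See \cite{DGM,Polacik}
for later developments, in which these stacks are called terraces. The whole
family \eqref{formal} was exploited by Muratov \cite{Muratov}, and was shown by
Risler \cite{R08} and by Gallay and Risler \cite{GR} to be enough for global
convergence to a single front. Risler \cite{R16b}, building on \cite{R16a},
then described all bistable solutions of \eqref{syst} for a generic potential.
His result is Theorem~\ref{thm:main} below.

The obstacle to using \eqref{formal} is that the integrals diverge. For a
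single front this can be avoided by assuming that the initial condition decays
fast \cite{GR,OBR}. It cannot be avoided in this way for a front which is
preceded by another one, possibly of the same speed. In \cite{R16b} the weight
is therefore truncated, the resulting fluxes are controlled by auxiliary
``firewall'' functionals, and a relaxation scheme is run on several carefully
chosen families of time intervals. The region left behind by the fronts is
treated in the separate paper \cite{R16a}.

The purpose of the present paper is to prove the whole theorem without this
apparatus, using from the literature only standard facts on parabolic
equations. There are three simplifications.
\begin{enumerate}
\item To study the fronts, \eqref{formal} is applied only to entire solutions
obtained as limits of translates of $u$. In such a limit the preceding fronts
have disappeared and \eqref{formal} holds exactly. This gives a Liouville
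theorem (Proposition~\ref{prop:liouville}), which replaces the relaxation
scheme.
\item Near a minimum point $m$, the scalar function $|u-m|$ is a subsolution of
a damped heat equation. An explicit barrier replaces the firewalls.
\item In the central region, a short bootstrap bounds the $L^2$ norm of $u_x$
(Lemma~\ref{lem:ham}). The stationary profiles are then extracted by the same
lemma as the fronts.
\end{enumerate}

Several ideas are borrowed. From \cite{R16b} come the architecture (fronts are
removed one at a time from the outside, until there is no more invasion), the
homogeneous and escape points, the idea of testing the escape point against
speeds that carry no front, the implicit function and connectedness arguments
of Lemma~\ref{lem:criterion}, and the passage $c\to0^+$ in
Lemma~\ref{lem:dissip}. Studying the central region through the Hamiltonian of
the stationary equation comes from \cite{R16a}. That the sign of the weighted
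energy compares $c$ with the true speed is an idea of \cite{Muratov,GR}. The
barrier of Lemma~\ref{lem:ends} is of the kind used in \cite{FM77}. Combining
limits of translates with a Liouville theorem is a familiar strategy for scalar
equations, where the Liouville theorem is proved by comparison; see for
instance \cite{BH,DM}. What appears to be new is
Proposition~\ref{prop:liouville}, its double use in Section~\ref{sec:inv}, and
the proof of Lemma~\ref{lem:ham}. The second simplification has a price: it is
specific to parabolic systems with a scalar diffusion, whereas firewalls also
apply to damped hyperbolic systems.

\section{Assumptions, notation, and statement of the results}

\subsection{Coercivity hypothesis and solutions}

Throughout the paper $V$ belongs to $C^2(\R^d,\R)$ and satisfies
\begin{equation}\tag{H$_{\textup{coerc}}$}\label{coerc}
\liminf_{|v|\to\infty}\frac{v\cdot\nabla V(v)}{|v|^2}>0 .
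\end{equation}
In particular $V$ tends to $+\infty$ at infinity and its critical points form a
compact set. A \emph{solution} is a solution of \eqref{syst} on
$\R\times[0,\infty)$ whose initial condition lies in the uniformly local
Sobolev space $H^1_{\mathrm{ul}}(\R,\R^d)$. An \emph{entire solution} is a
classical solution defined on $\R^2$.

\subsection{Minimum points and bistable solutions}

Let $\M$ be the set of critical points of $V$ at which $D^2V$ is positive
definite. For $m\in\M$, let $\lambda=\lambda(m)$ be half the least eigenvalue
of $D^2V(m)$. Let $\delta=\delta(m)$ be the largest number in $(0,1]$ such that
$D^2V\ge\lambda$ on the closed ball of centre $m$ and radius $\delta$; this is
the Escape distance of \cite{R16b}. For $|v-m|\le\delta$,
\begin{equation}\label{convex}
(v-m)\cdot\nabla V(v)\ge\lambda|v-m|^2
\quad\text{and}\quad
V(v)-V(m)\ge\frac\lambda2|v-m|^2 .
\end{equation}

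\begin{definition}[bistable solution]
A solution $u$ is \emph{bistable}, connecting $m_-\in\M$ to $m_+\in\M$, if both
quantities $\limsup_{x\to\pm\infty}|u(x,t)-m_\pm|$ tend to $0$ as $t\to\infty$.
\end{definition}

\subsection{Fronts, stationary solutions, asymptotic patterns}

The function $\phi(x-ct)$ solves \eqref{syst} if and only if
\begin{equation}\label{profile}
\phi''=-c\phi'+\nabla V(\phi).
\end{equation}
For $c\in\R$ and $m',m\in\M$, let $\Phi_c(m',m)$ be the set of nonconstant
solutions of \eqref{profile} which tend to $m'$ at $-\infty$ and to $m$ at
$+\infty$. Multiplying \eqref{profile} by $\phi'$ shows that they satisfy
\begin{equation}\label{drop}
V(m)-V(m')=c\int_\R|\phi'|^2 .
\end{equation}
Such a profile is \emph{normalized} if $|\phi(0)-m|=\delta(m)$ and
$|\phi-m|<\delta(m)$ on $(0,\infty)$. For $c>0$, let $\Phi_c(m)$ be the set of
nonconstant bounded solutions of \eqref{profile} on $\R$ which tend to $m$ at
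$+\infty$.

\begin{definition}[bistable asymptotic pattern]
A \emph{bistable asymptotic pattern} connecting $m_0$ to $m_q$ is a function
\begin{equation}\label{pattern}
\Pat(x,t)=m_0+\sum_{i=1}^q\bigl[\phi_i(x-x_i(t))-m_{i-1}\bigr],
\end{equation}
where $q\ge0$, the points $m_0,\dots,m_q$ are in $\M$, $c_1\le\dots\le c_q$,
$\phi_i\in\Phi_{c_i}(m_{i-1},m_i)$, and the $x_i$ are $C^1$ functions on
$[0,\infty)$ such that $x_i'(t)\to c_i$ and $x_{i+1}(t)-x_i(t)\to+\infty$ as
$t\to\infty$. It is a \emph{standing terrace} if all the $c_i$ vanish.
\end{definition}

This is the notion used in \cite{R16b}, with the profiles numbered from left to
right. The terms with $c_i<0$, $c_i=0$ and $c_i>0$ form respectively the
terrace propagating to the left, the standing terrace and the terrace
propagating to the right. The conditions on the values $V(m_i)$ that are part
of the definition in \cite{R16b} follow from \eqref{drop}.

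\subsection{Generic hypotheses on the potential}

The following hypotheses are those of \cite{R16b}, except that the third is
required only for bistable profiles and nonnegative speeds. Their genericity is
established in \cite{JR} and plays no role here.
\begin{description}
\item[\hyp{only-bist}] For $m\in\M$ and $c>0$,
$\Phi_c(m)=\bigcup_{m'\in\M}\Phi_c(m',m)$.
\item[\hyp{disc-speed}] For $m\in\M$, the set
$\{c>0:\Phi_c(m)\neq\emptyset\}$ has empty interior.
\item[\hyp{disc-front}] For $m\in\M$ and $c\ge0$, the pairs
$(\phi(0),\phi'(0))$, where $\phi$ runs over the normalized elements of
$\bigcup_{m'\in\M}\Phi_c(m',m)$, form a totally disconnected subset of
$\R^{2d}$.
\item[\hyp{crit-val}] $V$ has finitely many critical values.
\item[\hyp{only-min}] If $m\in\M$, every critical point $v$ with $V(v)=V(m)$
belongs to $\M$.
\end{description}

\subsection{Main result}

\begin{theorem}[global asymptotic behaviour; Risler \cite{R16b}]\label{thm:main}
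Assume \eqref{coerc} and the five generic hypotheses. For every bistable
solution $u$ there is a bistable asymptotic pattern $\Pat$ such that
\[
\sup_{x\in\R}|u(x,t)-\Pat(x,t)|\to0\quad\text{as }t\to\infty .
\]
\end{theorem}

\subsection{Additional result}

The following complement, also due to Risler, comes at little extra cost.

\begin{proposition}[residual energy]\label{prop:residual}
In Theorem~\ref{thm:main}, let $V_0$ be the value of $V$ at the points
connected by the standing terrace of $\Pat$. For every small enough $a>0$,
\[
\lim_{t\to\infty}\int_{-at}^{at}\Bigl(\frac12|u_x|^2+V(u)-V_0\Bigr)dx
=\sum_{i\,:\,c_i=0}\int_\R\Bigl(\frac12|\phi_i'|^2+V(\phi_i)-V_0\Bigr).
\]
\end{proposition}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains the barriers and a criterion for convergence
to a single profile. Section~\ref{sec:inv} treats the travelling fronts and
Section~\ref{sec:noinv} the central region. The pieces are assembled in
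Section~\ref{sec:proof}. From now on the hypotheses of Theorem~\ref{thm:main}
are in force and a solution $u$ is fixed. The letter $C$ denotes constants
which may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{Regularity and limit solutions}

Besides local well-posedness \cite{Henry}, two classical facts are used
\cite{LSU}.

\emph{Maximum principle.} Let $z$ be a continuous real function, bounded from
above, on a strip $\R\times[t_0,t_1]$ or on a compact parallelogram with two
horizontal sides. Assume that $z\le0$ on the parabolic boundary and that, for
some constant $k$, the inequality $z_t-z_{xx}\le kz$ holds classically wherever
$z>0$. Then $z\le0$.

\emph{Interior estimates.} Let $v_t-v_{xx}=F$ on $Q=[-1,1]\times[-1,0]$, let
$Q'=[-r,r]\times[-r,0]$ with $r<1$, and let $0<\alpha<1<p<\infty$. With
parabolic H\"older norms,
\begin{align*}
\|v\|_{C^\alpha(Q')}+\|(v_t,v_{xx})\|_{L^p(Q')}
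&\le C\bigl(\|v\|_{L^\infty(Q)}+\|F\|_{L^\infty(Q)}\bigr),\\
\|(v,v_x,v_{xx},v_t)\|_{C^\alpha(Q')}
&\le C\bigl(\|v\|_{L^\infty(Q)}+\|F\|_{C^\alpha(Q)}\bigr).
\end{align*}

Since $(\partial_t-\partial_x^2)|u|^2\le-2u\cdot\nabla V(u)$, which is negative
for large $|u|$, the solution $u$ is global and bounded. Let $K>0$ bound
$\|D^2V\|$ on a ball containing the values of $u$ and the critical points of
$V$. After a shift of time, $u$, $u_x$, $u_{xx}$ and $u_t$ are bounded and
uniformly H\"older continuous on $\R\times[0,\infty)$. Hence, for any points
$(x_n,t_n)$ with $t_n\to\infty$, a subsequence of $u(x_n+\cdot,t_n+\cdot)$
converges locally uniformly, together with these derivatives, to a bounded
entire solution. It is called a \emph{limit solution at $(x_n,t_n)$}, and the
passage to a subsequence will be left implicit.

Applying the two interior estimates in turn to $U-m$, where $U$ is a bounded
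solution of \eqref{syst} and $m\in\M$, gives
\begin{equation}\label{gradient}
(|U_x|+|U_t|)(x,t)\le C\sup_{[x-1,x+1]\times[t-1,t]}|U-m| .
\end{equation}

\subsection{Energy balance in a travelling frame}

For a solution of \eqref{syst} and a speed $c$, put
\[
L=\frac12|u_x|^2+V(u),\qquad J=u_x\cdot(u_t+cu_x),\qquad \rho=e^{c(x-ct)} .
\]
The local form of \eqref{formal} is
\begin{equation}\label{balance}
\partial_t(\rho L)+\partial_x\bigl(\rho\,(cL-J)\bigr)=-\rho\,|u_t+cu_x|^2 .
\end{equation}
Indeed, with $\dot u=u_t+cu_x$, the left-hand side equals
$\rho\,(u_x\cdot\dot u_x+\nabla V(u)\cdot\dot u)-\partial_x(\rho\,u_x\cdot\dot u)
=\rho\,(\nabla V(u)-u_{xx}-cu_x)\cdot\dot u$. The computation is legitimate
because $u_x$ solves a heat equation with bounded right-hand side, so that
$u_{xt}\in L^p_{\mathrm{loc}}$.

\subsection{Two barriers}

Let $U$ solve \eqref{syst}, let $m\in\M$, and put $w=|U-m|$. Where $w>0$ one
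has $|w_x|\le|U_x|$, and therefore
\begin{equation}\label{kato}
w\,(w_t-w_{xx})\le-(U-m)\cdot\nabla V(U).
\end{equation}

\begin{lemma}[decay near a minimum point]\label{lem:decay}
Let $s\ge0$, and let $\mu>s$ be defined by $\mu(\mu-s)=\lambda$.
\begin{enumerate}
\item[(i)] If $w\le\delta$ on $\{-r\le t\le0,\ 0\le x-st\le r\}$, then
\[
w(x,0)\le\delta\bigl(e^{-\mu x}+e^{-(\mu-s)(r-x)}+e^{-\lambda r}\bigr)
\quad\text{for }0\le x\le r .
\]
\item[(ii)] If $w\le\delta$ on $\{t\le0,\ x\ge st\}$, then
$w(x,0)\le\delta e^{-\mu x}$ for $x\ge0$.
\item[(iii)] If $w\le\delta$ on $\R^2$, then $U\equiv m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{kato} and \eqref{convex}, $w_t-w_{xx}\le-\lambda w$ where
$0<w\le\delta$. Each of the functions $e^{-\mu(x-st)}$,
$e^{-(\mu-s)(r-x+st)}$ and $e^{-\lambda(t+r)}$ solves $z_t-z_{xx}=-\lambda z$
and equals $1$ on one of the three sides of the parabolic boundary. The maximum
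principle gives (i). Letting $r\to\infty$ gives (ii), and (ii) applied to the
translates of $U$ gives (iii).
\end{proof}

\begin{lemma}[the ends of space]\label{lem:ends}
If $u$ is bistable, connecting $m_-$ to $m_+$, then for every large enough $c$,
$\sup_{\pm x\ge ct}|u(x,t)-m_\pm|\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
By symmetry consider only $w=|u-m_+|$. Where $w>0$, \eqref{kato} bounds
$w_t-w_{xx}$ by $Kw$, and by $-\lambda w$ if $w\le\delta$. In both cases
\[
w_t-w_{xx}\le g(w):=-\lambda w+k\max(w-\delta/2,0),\qquad k=2(K+\lambda).
\]
Choose $t_0$ with $\limsup_{x\to+\infty}w(x,t_0)<\delta/2$. The function
\[
\bar w=\frac\delta2e^{-\lambda(t-t_0)}+Be^{-(x-(k+1)t)}
\]
satisfies $\bar w_t-\bar w_{xx}\ge g(\bar w)$ for $t\ge t_0$, and $\bar w\ge w$
at time $t_0$ if $B$ is large. As $g$ is Lipschitz, $w\le\bar w$ for
$t\ge t_0$. Any $c>k+1$ will do.
\end{proof}

\subsection{Homogeneous points and escape points}

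\begin{definition}[homogeneous point, escape point]
A \emph{homogeneous point for $m\in\M$} is a $C^1$ function
$b:[0,\infty)\to\R$ such that, as $t\to\infty$, $b'(t)$ has a finite limit (the
\emph{speed} of $b$) and $u(b(t)+\cdot,t)\to m$ locally uniformly. Its
\emph{escape point} is
\[
X(t)=\sup\{x\le b(t):|u(x,t)-m|\ge\delta(m)\}\in[-\infty,b(t)] .
\]
\end{definition}

Clearly $b(t)-X(t)\to\infty$. For large $t$ one has $|u-m|<\delta$ on
$(X(t),b(t)]$, and $|u-m|=\delta$ at $X(t)$ when $X(t)$ is finite. Since $b'$
is bounded, a limit solution at points within a bounded distance of $b$ is
identically $m$. Only large times matter, so $C^1$ functions defined for large
$t$ will be tacitly modified and extended to $[0,\infty)$.

\begin{lemma}[limit solutions ahead of the escape point]\label{lem:ahead}
Let $U$ be a limit solution at $(x_n,t_n)$, where $x_n\le b(t_n)$.
\begin{enumerate}
\item[(i)] If $|U(x,t)-m|>\delta$, then $X(t_n+t)\ge x_n+x$ for large $n$.
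\item[(ii)] If $x_n-X(t_n+t)\to+\infty$ for every $t$, then $U\equiv m$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $|u(x_n+x,t_n+t)-m|>\delta$ for large $n$. The point $x_n+x$ is at most
$b(t_n+t)+O(1)$, and $u$ is close to $m$ within any fixed distance of $b$. So
this point lies to the left of $b(t_n+t)$, hence of $X(t_n+t)$. Assertion (ii)
follows from (i) and Lemma~\ref{lem:decay}(iii).
\end{proof}

\subsection{A criterion for convergence to a single profile}

\begin{lemma}[convergence criterion]\label{lem:criterion}
Let $b$ be a homogeneous point for $m$, with escape point $X$, and let $c\ge0$.
Assume that every sequence $t_n\to\infty$ has a subsequence along which
$X(t_n)$ is finite and the limit solution at $(X(t_n),t_n)$ is $\phi(x-ct)$ for
some $\phi\in\bigcup_{m'\in\M}\Phi_c(m',m)$. Then $X$ is of class $C^1$ for
large $t$, and $X'(t)\to c$. Moreover there are $m'\in\M$, a normalized
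$\phi\in\Phi_c(m',m)$, and a homogeneous point $\tilde b$ for $m'$ of speed
$c$, such that
\[
X(t)-\tilde b(t)\to\infty
\quad\text{and}\quad
\sup_{\tilde b(t)\le x\le b(t)}|u(x,t)-\phi(x-X(t))|\to0 .
\]
\end{lemma}

\begin{proof}
Any profile $\phi$ arising in the assumption has $|\phi(0)-m|=\delta$, and
$|\phi-m|\le\delta$ on $[0,\infty)$ by Lemma~\ref{lem:ahead}(i).
Lemma~\ref{lem:decay}(ii) with $s=c$ gives
$|\phi(\xi)-m|\le\delta e^{-\mu\xi}$ for $\xi\ge0$. So $\phi$ is normalized and
$(\phi(0)-m)\cdot\phi'(0)\le-\mu\delta^2$.

Consequently, for large $t_0$, the point $X(t_0)$ is finite and
$(u-m)\cdot u_x\le-\mu\delta^2/2$ at $(X(t_0),t_0)$. Near this point the
equation $|u-m|=\delta$ defines $x$ as a $C^1$ function of $t$. Since
$|u(\cdot,t_0)-m|<\delta$ on $(X(t_0),b(t_0)]$, this function coincides with
$X$ near $t_0$. As $U_t=-cU_x$ for all the limit solutions in question,
\[
X'(t)=-\frac{(u-m)\cdot u_t}{(u-m)\cdot u_x}(X(t),t)\to c .
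\]
The curve $t\mapsto(u,u_x)(X(t),t)$ is thus continuous and bounded, so its set
of limit points is connected. By \hyp{disc-front} this set is a single point,
which determines a single solution $\phi$ of \eqref{profile}. Hence
$u(X(t)+\cdot,t)\to\phi$ in $C^2_{\mathrm{loc}}$. Put $m'=\phi(-\infty)$.

Take a $C^1$ function $R(t)\to\infty$ growing so slowly that $R'(t)\to0$ and
\[
\sup_{|\xi|\le2R(t)}|u(X(t)+\xi,t)-\phi(\xi)|\to0 .
\]
Then $\tilde b=X-R$ is a homogeneous point for $m'$ of speed $c$. Finally, on
$[X(t)+R(t),b(t)]$ both $\phi(x-X(t))$ and $u(x,t)$ tend uniformly to $m$, the
latter by Lemma~\ref{lem:ahead}(ii) since $X'$ is bounded.
\end{proof}

\begin{remark}[pasting]\label{rem:paste}
Suppose that an interval is cut, at each large time, into a fixed number of
consecutive pieces. Suppose that on each piece $u$ equals, up to a uniform
$o(1)$, either a point of $\M$ or one profile $\phi_i(x-X_i(t))$ as in
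Lemma~\ref{lem:criterion} (or its mirror image). Then $u-\Pat\to0$ uniformly on
the whole interval, where $\Pat$ is the pattern \eqref{pattern} made of these
profiles. Indeed, the distance from $X_i$ to the ends of its piece tends to
infinity. Outside that piece the profile is therefore uniformly close to one of
its two limits, and the sum \eqref{pattern} telescopes.
\end{remark}

\section{Invasion implies convergence to a front}\label{sec:inv}

\subsection{Statement}

Let $b$ be a homogeneous point for $m\in\M$ with positive speed, let $X$ be its
escape point, and put
\[
c_*=\limsup_{t\to\infty}\frac{X(t)}t .
\]
This quantity does not exceed the speed of $b$. Let us say that $b$ is
\emph{invaded} if $c_*>0$.

\begin{proposition}[invasion implies convergence]\label{prop:inv}
If $b$ is invaded, the conclusions of Lemma~\ref{lem:criterion} hold with
$c=c_*$.
\end{proposition}

\subsection{A Liouville theorem}

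The next result does not use the generic hypotheses.

\begin{proposition}[Liouville theorem]\label{prop:liouville}
Let $U$ be a bounded entire solution and let $c>0$. Assume that for every
$\varepsilon>0$ there is $A_\varepsilon$ such that
\[
|U(x,t)-m|\le\delta
\quad\text{whenever}\quad
x\ge\ell_\varepsilon(t):=ct+\varepsilon|t|+A_\varepsilon .
\]
Then either $U\equiv m$, or $U(x,t)=\phi(x-ct)$ with $\phi\in\Phi_c(m)$.
\end{proposition}

\begin{proof}
We may assume $m=0$ and $V(0)=0$. Let $s=3c/4$ and $0<\varepsilon<c/4$. Both
slopes of $\ell_\varepsilon$ exceed $s$, so Lemma~\ref{lem:decay}(ii) applies
with the origin moved to any point $(\ell_\varepsilon(t),t)$. Together with
$\mu>s$, the boundedness of $U$ and \eqref{gradient}, it gives
\begin{equation}\label{tail}
|U|+|U_x|+|U_t|\le C\min\bigl(1,e^{-s(x-\ell_\varepsilon(t))}\bigr)
\quad\text{on }\R^2 .
\end{equation}
For $0<\sigma<2s$, a range which contains $c$, put
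\[
E_\sigma(t)=\int_\R e^{\sigma(x-\sigma t)}
\Bigl(\frac12|U_x|^2+V(U)\Bigr)dx .
\]
Since $|V(U)|\le C|U|^2$, \eqref{tail} shows that this integral converges, is
continuous in $\sigma$, and satisfies
\begin{equation}\label{size}
|E_\sigma(t)|\le C_\sigma\,e^{\sigma(\ell_\varepsilon(t)-\sigma t)} .
\end{equation}
It also shows that the flux in \eqref{balance} vanishes at $x=\pm\infty$, so
that
\begin{equation}\label{exact}
E_\sigma(t_1)-E_\sigma(t_2)
=\int_{t_1}^{t_2}\!\int_\R e^{\sigma(x-\sigma t)}|U_t+\sigma U_x|^2\,dx\,dt
\ge0\qquad(t_1<t_2).
\end{equation}

Given $\sigma\neq c$, use \eqref{size} with $\varepsilon<|\sigma-c|$. If
$\sigma>c$, the nonincreasing function $E_\sigma$ tends to $0$ as
$t\to+\infty$, so $E_\sigma\ge0$. If $\sigma<c$, it tends to $0$ as
$t\to-\infty$, so $E_\sigma\le0$. By continuity in $\sigma$, $E_c\equiv0$, and
\eqref{exact} gives $U_t+cU_x\equiv0$. Thus $U=\phi(x-ct)$ with $\phi$ bounded,
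and $\phi(+\infty)=0$ by \eqref{tail}.
\end{proof}

\subsection{The escape point has no long peak}

Call a speed $c>0$ \emph{free} if $\Phi_c(m)=\emptyset$. By \hyp{disc-speed},
free speeds are dense in $(0,\infty)$. Put $f_c(t)=X(t)-ct$.

\begin{lemma}[no long peak]\label{lem:peak}
For every free speed $c$ there is $T_c>0$ such that
\[
f_c(t)+1\le\sup_{[t-T_c,\,t+T_c]}f_c\qquad\text{for all }t\ge T_c .
\]
\end{lemma}

\begin{proof}
Otherwise there are times $t_n\ge n$ such that $X(t_n)$ is finite and
$X(t_n+t)<X(t_n)+ct+1$ for $|t|\le n$. A limit solution $U$ at $(X(t_n),t_n)$
has $|U(0,0)-m|=\delta$. By Lemma~\ref{lem:ahead}(i), $|U-m|\le\delta$ for
$x\ge ct+1$. Proposition~\ref{prop:liouville} then provides an element of
$\Phi_c(m)$, which is impossible.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:inv}}

Let $c$ be free. By Lemma~\ref{lem:peak}, if $f_c$ is bounded from above on an
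interval, its supremum there equals its supremum over the points within
distance $T_c$ of the ends of the interval.

If $c<c_*$, apply this to $[0,t]$. The function $f_c$ is bounded from above on
bounded intervals but not on $[0,\infty)$, so the left end is irrelevant for
large $t$. If $c>c_*$, then $f_c$ is bounded from above on $[0,\infty)$, and we
use the interval $[t-T_c,\infty)$. Thus, for large $t$,
\begin{equation}\label{sups}
\sup_{[0,t]}f_c=\sup_{[t-T_c,t]}f_c\quad\text{if }c<c_*,
\qquad
\sup_{[t-T_c,\infty)}f_c=\sup_{[t-T_c,t]}f_c\quad\text{if }c>c_* .
\end{equation}
Let $y(t)=\sup_{[0,t]}X$. For large $t$ it is finite, and at most $b(t)$
because $b$ has a positive speed. The right-hand sides in \eqref{sups} are at
most $y(t)-c(t-T_c)$. Hence, for large $t$,
\begin{equation}\label{cone}
X(t+\tau)\le y(t)+c\tau+cT_c
\qquad
\begin{cases}
\text{for }-t\le\tau\le0 &\text{if }c<c_*,\\
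\text{for }\tau\ge0 &\text{if }c>c_* .
\end{cases}
\end{equation}

Let $t_n\to\infty$ and let $U$ be a limit solution at $(y(t_n),t_n)$. There are
free speeds arbitrarily close to $c_*$ on both sides. By \eqref{cone} and
Lemma~\ref{lem:ahead}(i), $U$ therefore satisfies the assumption of
Proposition~\ref{prop:liouville} at the speed $c_*$.

Moreover $U\not\equiv m$. Indeed, fix a free $c<c_*$. Since
$\sup_{[0,t]}f_c\ge y(t)-ct$, the first equality in \eqref{sups} provides
$t_n'\in[t_n-T_c,t_n]$ with
\[
y(t_n)-cT_c-1\le X(t_n')\le y(t_n),
\]
and $|u-m|=\delta$ at $(X(t_n'),t_n')$.

So $U=\phi(x-c_*t)$ with $\phi\in\Phi_{c_*}(m)$. By \hyp{only-bist}, $\phi$
belongs to some $\Phi_{c_*}(m',m)$. By Lemma~\ref{lem:decay}(iii) there is
$\xi$ with $|\phi(\xi)-m|>\delta$, and Lemma~\ref{lem:ahead}(i) gives
$y(t_n)+\xi\le X(t_n)\le y(t_n)$ for large $n$. Along a further subsequence,
the limit solution at $(X(t_n),t_n)$ is thus a translate of $U$, and
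Lemma~\ref{lem:criterion} applies. \qed

\section{No invasion implies convergence to a standing terrace}\label{sec:noinv}

\subsection{Hypotheses and statement}

In this section $m_\pm$ are two points of $\M$, not necessarily those at the
ends of space, and $b_\pm$ are homogeneous points for $m_\pm$ with speeds
$c_-<0<c_+$. Let $X_+$ be the escape point of $b_+$, and symmetrically let
$X_-(t)=\inf\{x\ge b_-(t):|u(x,t)-m_-|\ge\delta(m_-)\}$. Assume that there is
no invasion:
\begin{equation}\label{noinv}
\limsup_{t\to\infty}\frac{X_+(t)}t\le0\le\liminf_{t\to\infty}\frac{X_-(t)}t .
\end{equation}

\begin{proposition}[no invasion implies convergence]\label{prop:noinv}
There is a standing terrace $\T$ connecting $m_-$ to $m_+$ such that
$\sup_{b_-(t)\le x\le b_+(t)}|u(x,t)-\T(x,t)|\to0$ as $t\to\infty$.
\end{proposition}

Reflecting space and adding a constant to $V$ if necessary, assume that
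$V(m_-)\le V(m_+)=0$. Fix $a$ with $0<a<\min(|c_-|,c_+)$.

\subsection{The two outer regions}

\begin{lemma}[convergence outside the centre]\label{lem:outer}
The functions $t\mapsto\pm at$ are homogeneous points for $m_\pm$, and
$u\to m_\pm$ uniformly between $\pm at$ and $b_\pm(t)$. Moreover there is
$\beta>0$ such that, for large $t$,
\begin{equation}\label{rays}
|u-m_\pm|+|u_x|+|u_t|\le Ce^{-\beta t}\quad\text{at }x=\pm at .
\end{equation}
\end{lemma}

\begin{proof}
Consider the sign $+$. The first sentence follows from \eqref{noinv} and
Lemma~\ref{lem:ahead}(ii). Next take $0<a'<a<a''<c_+$. For large times,
$|u-m_+|<\delta$ in the sector $a't\le x\le a''t$. If $\theta>0$ is small and
$t$ is large, every point of $[at-1,at+1]\times[t-1,t]$ is the midpoint of the
upper side of a square of side $\theta t$ contained in this sector. Apply
Lemma~\ref{lem:decay}(i) with $s=0$ to these squares, and then
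\eqref{gradient}.
\end{proof}

\subsection{The dissipation is finite}

With the notation of \eqref{balance}, let
\[
E_c(t)=\int_{-at}^{at}\rho L\,dx,\qquad
D_c(t)=\int_{-at}^{at}\rho\,|u_t+cu_x|^2\,dx .
\]

\begin{lemma}[finite dissipation]\label{lem:dissip}
One has $V(m_-)=0$, the function $D_0$ is integrable, and $E_0(t)$ has a finite
limit. Every limit solution at points $(x_n,t_n)$ with $|x_n|\le at_n$ is
stationary.
\end{lemma}

\begin{proof}
Let $0\le c\le\beta/a$, so that $\rho\le e^{\beta t}$ at $x=at$. By
\eqref{balance} and \eqref{rays}, for large $t$ and uniformly in $c$,
\begin{equation}\label{Eprime}
\begin{aligned}
E_c'+D_c
&=\bigl[\rho\,((a-c)L+J)\bigr]_{x=at}+\bigl[\rho\,((a+c)L-J)\bigr]_{x=-at}\\
&\le(a+c)\,e^{-c(a+c)t}\,V(m_-)+Ce^{-\beta t} .
\end{aligned}
\end{equation}
Hence $\widetilde E_c(t)=E_c(t)+C\beta^{-1}e^{-\beta t}$ is nonincreasing for
$t\ge t_0$, with $t_0$ independent of $c$. Now $L\ge0$ on $(X_+(t),at]$, and
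$L\ge\min V$ everywhere. For $c>0$, \eqref{noinv} therefore gives
\[
E_c(t)\ge\frac{\min V}c\,e^{c(X_+(t)-ct)}\to0\quad\text{as }t\to\infty .
\]
So $\widetilde E_c(t)\ge0$ for $t\ge t_0$. Letting $c\to0$ at fixed $t$ gives
$\widetilde E_0(t)\ge0$. Since $\widetilde E_0'\le-D_0+aV(m_-)$ by
\eqref{Eprime}, the first three assertions follow.

If $at_n-|x_n|$ has a bounded subsequence, the limit solution is $m_\pm$.
Otherwise the integral of $|U_t|^2$ over any compact set is bounded by the
tails of $\int D_0$, and so vanishes.
\end{proof}

\subsection{The Hamiltonian tends to zero}

Let $H=\frac12|u_x|^2-V(u)$, so that $H_x=u_x\cdot u_t$. Choose
$\tau_n\in[n,n+1]$ at which $D_0$ is least on this interval. Put
$I_n=[-a\tau_n,a\tau_n]$ and, at time $\tau_n$,
\[
d_n=\int_{I_n}|u_t|^2\,dx,\qquad p_n=\int_{I_n}|u_x|^2\,dx,\qquad
h_n=\max_{I_n}|H| .
\]
By Lemma~\ref{lem:dissip}, $\sum d_n<\infty$. Hence $d_n\to0$ and
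$\liminf nd_n=0$.

\begin{lemma}[bootstrap]\label{lem:ham}
The sequence $p_n$ is bounded, and $h_n\to0$.
\end{lemma}

\begin{proof}
Since $H\to0$ near $\pm at$, integrating $H_x$ gives
\begin{equation}\label{h1}
h_n\le\sqrt{p_nd_n}+o(1).
\end{equation}
As $p_n=O(n)$, it follows that $\liminf h_n=0$. The limit solutions being
stationary, $H(x,\tau_{n+1})-H(x,\tau_n)\to0$ uniformly on $I_{n+1}$. Also
$H(\cdot,\tau_n)\to0$ uniformly on $I_{n+1}\setminus I_n$. Thus
\begin{equation}\label{h2}
h_{n+1}\le h_n+o(1).
\end{equation}

Next, there is $\eta>0$ such that, for $v\in\R^d$,
\begin{equation}\label{level}
V(v)\ge-\eta\quad\Longrightarrow\quad V(v)\ge-\frac1{8K}|\nabla V(v)|^2 .
\end{equation}
Otherwise there would be points $v_j$ with $V(v_j)<0$, $V(v_j)\to0$ and
$\nabla V(v_j)\to0$. They would accumulate at a critical point of level $0$
which is not a local minimum, contradicting \hyp{only-min}.

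Expanding $|u_t|^2=|u_{xx}-\nabla V(u)|^2$ and integrating the cross term by
parts gives, at time $\tau_n$,
\[
\int_{I_n}|\nabla V(u)|^2\,dx
\le d_n-2\int_{I_n}D^2V(u)u_x\cdot u_x\,dx+o(1)\le2Kp_n+o(1).
\]
Suppose that $h_n\le\eta$. Then $V(u)\ge-H\ge-\eta$ on $I_n$, and
\eqref{level} yields
\[
E_0(\tau_n)\ge\frac12p_n-\frac1{8K}\bigl(2Kp_n+o(1)\bigr)=\frac14p_n-o(1).
\]
Since $E_0$ is bounded, there is a constant $P$ such that $h_n\le\eta$ implies
$p_n\le P$. For large $n$, by \eqref{h1} and \eqref{h2}, it then also implies
$h_{n+1}\le\eta$. As $\liminf h_n=0$, induction shows that $h_n\le\eta$ and
$p_n\le P$ for all large $n$. Finally $h_n\to0$ by \eqref{h1}.
\end{proof}

Let $\M_0$ be the set of critical points of $V$ at level $0$. It is compact,
and contained in $\M$ by \hyp{only-min}, hence finite.

\begin{lemma}[limit solutions in the centre]\label{lem:centre}
A limit solution $\phi$ at points $(x_n,t_n)$ with $|x_n|\le at_n$ satisfies
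$\frac12|\phi'|^2=V(\phi)$. It is either a constant of $\M_0$, or an element of
$\Phi_0(m',m)$ with $m',m\in\M_0$.
\end{lemma}

\begin{proof}
We may assume $at_n-|x_n|\to\infty$, since otherwise $\phi\equiv m_\pm$. Being
stationary, $\phi$ is also the limit of
$u(x_n+\cdot,\tau_{\lfloor t_n\rfloor})$. By Lemma~\ref{lem:ham},
$\frac12|\phi'|^2=V(\phi)$ and $\phi'\in L^2(\R)$. As $\phi''$ and $\phi'''$
are bounded, $\phi'$ and $\phi''$ tend to $0$ at $\pm\infty$, and so do
$V(\phi)$ and $\nabla V(\phi)$. Thus $\phi$ approaches the finite set $\M_0$,
and has a limit in $\M_0$ at each end.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:noinv}}

The profiles are extracted one by one, from right to left. Let $b$ be a
homogeneous point for some $m\in\M_0$, which is either $t\mapsto at$ (at the
first step, with $m=m_+$) or of speed $0$. Put
\[
M(t)=\max_{-at\le x\le b(t)}|u(x,t)-m| .
\]
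If $M(t_n)\le\delta$ along a sequence $t_n\to\infty$, then $M(t_n)\to0$.
Indeed, let $\phi$ be a limit solution at points where the maximum is reached.
If these points stay at a bounded distance from $-at_n$ or from $b(t_n)$, then
$\phi$ is constant. In every case $|\phi-m|\le\delta$ on $\R$, so
$\phi\equiv m$ by Lemma~\ref{lem:decay}(iii).

In particular $M(t)\neq\delta$ for large $t$. As $M$ is continuous, there are
only two possibilities.
\begin{enumerate}
\item $M(t)\to0$. Then $m=m_-$, and the extraction stops.
\item $M(t)>\delta$ for all large $t$. Then the escape point $X$ of $b$
satisfies $|X(t)|\le at$. A limit solution $\phi$ at $(X(t_n),t_n)$ has
$|\phi(0)-m|=\delta$, and $|\phi-m|\le\delta$ on $[0,\infty)$ by
Lemma~\ref{lem:ahead}(i). Since $m$ is the only critical point in this ball,
Lemma~\ref{lem:centre} gives $\phi\in\Phi_0(m',m)$ with $m'\in\M_0$.
Lemma~\ref{lem:criterion} with $c=0$ now provides one profile and a new
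homogeneous point of speed $0$, with which the step is repeated.
\end{enumerate}
For each extracted profile, \eqref{convex} gives
$|\phi'|^2=2V(\phi)\ge\lambda|\phi-m|^2$ on $[0,\infty)$. Hence
\[
\int_\R|\phi'|^2\ge\sqrt\lambda\int_0^\infty|\phi-m|\,|\phi'|
\ge\frac12\sqrt{\lambda(m)}\,\delta(m)^2 ,
\]
which is bounded away from zero because $\M_0$ is finite. The positions of the
extracted profiles are $o(t)$ and move apart from one another, so the sum of
these integrals is at most $\sup_np_n<\infty$. The extraction therefore stops
after finitely many steps. Lemma~\ref{lem:outer} and Remark~\ref{rem:paste}
complete the proof. \qed

\section{Proof of Theorem~\ref{thm:main} and Proposition~\ref{prop:residual}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u$ be bistable, connecting $m_-$ to $m_+$. By Lemma~\ref{lem:ends}, for
large $c$ the function $b(t)=ct$ is a homogeneous point for $m_+$, and
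$u\to m_+$ uniformly on $[b(t),\infty)$.

If $b$ is invaded, Proposition~\ref{prop:inv} provides a front, whose speed is
positive and not larger than that of $b$. It also provides a new homogeneous
point $\tilde b$ with the speed of this front, and shows that the front
describes $u$ on $[\tilde b,b]$. By \eqref{drop}, the minimum point attached to
$\tilde b$ has a strictly lower value of $V$ than the one attached to $b$.
Repeat with $\tilde b$ in place of $b$. By \hyp{crit-val}, after finitely many
steps one reaches a homogeneous point $b_+$ of positive speed which is not
invaded.

The same procedure applied to $u(-x,t)$ gives finitely many fronts travelling
to the left, and a homogeneous point $b_-$ of negative speed. The pair $b_\pm$
satisfies \eqref{noinv}, so Proposition~\ref{prop:noinv} describes $u$ on
$[b_-,b_+]$. The whole line is now cut into pieces as in
Remark~\ref{rem:paste}, which yields the pattern $\Pat$.
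\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:residual}]
Use the notation of Section~\ref{sec:noinv} for the pair $b_\pm$ just obtained,
with any admissible $a$; in particular $V_0=0$. Since $E_0(t)$ converges, it is
enough to compute its limit along $\tau_n$. Remove from $I_n$ the intervals of
length $2R$ centred at the positions of the standing profiles $\phi_i$. The
integral of $L$ over these intervals tends to
$\sum_i\int_{-R}^R\bigl(\frac12|\phi_i'|^2+V(\phi_i)\bigr)$.

On each remaining interval $I$ one has $|u-m|\le\varepsilon_R\le\delta(m)$ for
some $m\in\M_0$, provided $R$ and then $n$ are large, where
$\varepsilon_R\to0$ as $R\to\infty$. Multiplying \eqref{syst} by $u-m$ and
using \eqref{convex} gives
\[
\int_I\bigl(|u_x|^2+\lambda|u-m|^2\bigr)dx
\le C\varepsilon_R+\int_I|u-m|\,|u_t|\,dx .
\]
By Young's inequality, $0\le\int_IL\,dx\le C(\varepsilon_R+d_n)$. Let
$n\to\infty$, and then $R\to\infty$.
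\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} H. Berestycki and F. Hamel, Generalized travelling waves for
reaction-diffusion equations, \emph{Contemp. Math.} 446 (2007), 101--123.

\bibitem{DM} W. Ding and H. Matano, Dynamics of time-periodic
reaction-diffusion equations with front-like initial data on $\R$,
arXiv:1909.12480.

\bibitem{DGM} A. Ducrot, T. Giletti and H. Matano, Existence and convergence to
a propagating terrace in one-dimensional reaction-diffusion equations,
\emph{Trans. Amer. Math. Soc.} 366 (2014); arXiv:1203.6206.

\bibitem{FM77} P. C. Fife and J. B. McLeod, The approach of solutions of
nonlinear diffusion equations to travelling front solutions,
\emph{Arch. Rational Mech. Anal.} 65 (1977), 335--361.

\bibitem{FM81} P. C. Fife and J. B. McLeod, A phase plane discussion of
convergence to travelling fronts for nonlinear diffusion,
\emph{Arch. Rational Mech. Anal.} 75 (1981), 281--314.

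\bibitem{GR} Th. Gallay and E. Risler, A variational proof of global stability
for bistable travelling waves, \emph{Differential Integral Equations} 20
(2007), 901--926.

\bibitem{Henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic
Equations}, Lecture Notes in Mathematics 840, Springer, 1981.

\bibitem{JR} R. Joly and E. Risler, Generic transversality of travelling
fronts, standing fronts, and standing pulses for parabolic gradient systems,
2023.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva,
\emph{Linear and Quasilinear Equations of Parabolic Type}, American
Mathematical Society, 1968.

\bibitem{Muratov} C. B. Muratov, A global variational structure and propagation
of disturbances in reaction-diffusion systems of gradient type,
\emph{Discrete Contin. Dyn. Syst. Ser. B} 4 (2004), 867--892.

\bibitem{OBR} R. Oliver-Bonafoux and E. Risler, Global convergence towards
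pushed travelling fronts for parabolic gradient systems, arXiv:2306.04413.

\bibitem{Polacik} P. Pol\'a\v{c}ik, Propagating terraces and the dynamics of
front-like solutions of reaction-diffusion equations on $\R$,
\emph{Mem. Amer. Math. Soc.} 264 (2020).

\bibitem{R08} E. Risler, Global convergence toward traveling fronts in
nonlinear parabolic systems with a gradient structure,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 25 (2008), 381--424.

\bibitem{R16a} E. Risler, Global relaxation of bistable solutions for gradient
systems in one unbounded spatial dimension, arXiv:1604.00804.

\bibitem{R16b} E. Risler, Global behaviour of bistable solutions for gradient
systems in one unbounded spatial dimension, arXiv:1604.02002.

\end{thebibliography}

\end{document}
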